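\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cd}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\widetilde H^s(\Omega)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Monotonicity for general nonlinearities]{Monotonicity-based inversion of fractional semilinear elliptic equations with general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

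\begin{abstract}
We prove if-and-only-if monotonicity relations between the nonlinearity in $(-\Delta)^su+a(x,u)=0$ and partial exterior Cauchy data. The nonlinearity is any locally bounded Carath\'eodory function, the domain is any bounded open set, and the exterior problem need not be well posed. The case $a=q(x)u^m$ gives Lin's relation for the $m$-th derivative of the Dirichlet-to-Neumann map. If the slopes of $a$ are at least $-L$ and $a(x,0)=0$, the relation holds for the nonlinear map itself, observed at one point, once a feedback of rank $O((1+L)^{n/2s})$ is added to the exterior condition. No feedback is needed if $L$ is below the first Dirichlet eigenvalue, and this threshold is sharp. For an averaged relation, the least rank of a symmetric feedback is exactly the number of Dirichlet eigenvalues not exceeding $L$. Global uniqueness and inclusion detection follow.
\end{abstract}

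\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

We study the monotonicity method for fractional semilinear equations whose nonlinearity has no prescribed form. Let $n\ge1$ and $0<s<1$, and let $\Omega\subset\R^n$ be a nonempty bounded open set. Nothing is assumed about $\partial\Omega$, and all functions are real valued. Consider
\begin{equation}\label{main}
\begin{cases}
(-\Delta)^su+a(x,u)=0&\text{in }\Omega,\\
u=f&\text{in }\Omega_e:=\R^n\setminus\overline\Omega,
\end{cases}
\end{equation}
where, with the usual constant $c_{n,s}>0$,
\[
(-\Delta)^su(x)=\mathrm{P.V.}\int_{\R^n}\kappa(x-y)\big(u(x)-u(y)\big)\,dy,\qquad \kappa(x)=c_{n,s}|x|^{-n-2s}.
\]
The nonlinearity belongs to the class $\A$ of functions $a(x,t)$ that are measurable in $x$, continuous in $t$, and bounded on $\Omega\times[-R,R]$ for every $R<\infty$. Inequalities between nonlinearities are meant for a.e.\ $x$ and all $t$ in the indicated range, which is $\R$ by default. A solution of \eqref{main} is always a bounded weak solution with $u-f\in\Hs$. There may be many solutions, or none.

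Fix nonempty open sets $W_1,W_2\subset\Omega_e$, which may be equal or disjoint. Let $v_f$ be the solution for $a=0$. We subtract this known background and define, for $0<R\le\infty$, the Cauchy data sets
\[
\Cd_a^R=\Big\{\big(f,(-\Delta)^s(u-v_f)|_{W_2}\big): f\in C_c^\infty(W_1),\ u\text{ solves \eqref{main}},\ \norm u_{L^\infty(\Omega)}\le R\Big\}.
\]
We write $\Cd_a=\Cd_a^\infty$. A Cauchy pair determines $u$ without knowledge of $a$ (Theorem \ref{runge}(c)), so $\Cd_a$ determines every $\Cd_a^R$. When the solution is unique, $\Lambda_af=(-\Delta)^su|_{\Omega_e}$ is the Dirichlet-to-Neumann (DN) map.

The linear problem $a=q(x)t$ was solved by Ghosh, Salo and Uhlmann \cite{GSU20}. Uniqueness also holds with one input \cite{GRSU20} or with one observation point \cite{HL26}, for continuous $q$ and, if $s\ge1/4$, for bounded $q$. For semilinear equations, Lai and Lin \cite{LL19} determined a nondecreasing $C^1$ nonlinearity of restricted growth along the graphs of solutions. Small data and higher order linearization are used in \cite{LL22,CLY25}, and a reconstruction of $q\ge0$ in $qu^m$ from one input is given in \cite{DRR26}. For $s=1$, general nonlinearities are determined near a given solution in \cite{JNS23}.

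The monotonicity method combines an order relation with the localized potentials of \cite{Geb08}. Harrach and Lin proved that $q_1\ge q_2$ is equivalent to the Loewner order of the linear DN maps for positive potentials \cite{HL19}, and to this order up to finitely many eigenvalues for general potentials \cite{HL20}. See \cite{Lin25} for leading coefficients, and \cite{CFPPT21,MCF24} for local nonlinear conductivities. The work closest to ours is that of Lin \cite{Lin20}, who considered $a=q(x)t^m$, with an integer $m\ge2$, in a $C^{1,1}$ domain. Starting from the identity
\begin{equation}\label{lin-id}
\pair{(D^m\Lambda_q)_0(f,\dots,f)}{h}=m!\int_\Omega q\,v_f^m\,v_h\,dx,
\end{equation}
he proved in \cite[Theorem 1.1]{Lin20} that
\begin{equation}\label{lin}
q_1\ge q_2\iff\pair{[(D^m\Lambda_{q_1})_0-(D^m\Lambda_{q_2})_0](f,\dots,f)}{h}\ge0 .
\end{equation}
Here $f$ ranges over $C_c^\infty(\Omega_e)$, with $h=f$ for odd $m$ and with all $0\le h\in C_c^\infty(\Omega_e)$ for even $m$.

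Derivatives at zero see $a$ only near $t=0$, and they require smoothness. We replace them by a change of coordinates in the Cauchy data. A \emph{feedback} is an operator
\[
Kg=\sum_{i,j=1}^d\beta_{ij}\pair g{h_j}f_i,\qquad \beta_{ij}\in\R,\quad f_i\in C_c^\infty(W_1),\quad h_j\in C_c^\infty(W_2).
\]
It is \emph{symmetric} if $W_1=W_2$, $h_i=f_i$ and $\beta_{ij}=\beta_{ji}$. Given $f$, we look for $g$ such that $(f+Kg,g)\in\Cd_a$. Thus finitely many readings of the response are used to correct the input. The equation in $\Omega$ is unchanged, and $K$ will not depend on $a$. Our first result holds on all of $\A$.

\begin{thm}[The if-and-only-if monotonicity relations]\label{T1}
There are feedbacks $K_1,K_2,\dots$, depending only on $n,s,\Omega,W_1,W_2$, with the following property. Let $a\in\A$, $f\in C_c^\infty(W_1)$ and $\norm{v_f}_{L^\infty(\Omega)}<R<\infty$. For all large $j$ there is $g_j$ with $(f+K_jg_j,g_j)\in\Cd_a^R$. Every such sequence converges locally uniformly in $W_2$ to the function $\B_af$ given by
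\begin{equation}\label{born}
\pair{\B_af}h=\int_\Omega a(x,v_f)\,v_h\,dx,\qquad h\in C_c^\infty(W_2).
\end{equation}
Moreover, for $a_1,a_2\in\A$:
\begin{itemize}
\item[(a)] $a_1\ge a_2$ if and only if $\pair{\B_{a_1}f-\B_{a_2}f}h\ge0$ for all $f\in C_c^\infty(W_1)$ and all $h\in C_c^\infty(W_2)$ with $v_h\ge0$ in $\Omega$.
\item[(b)] Let $a_1(\cdot,0)=a_2(\cdot,0)$ and fix $x_0\in W_2$. Then $a_1\ge a_2$ if and only if $\B_{a_1}f(x_0)\ge\B_{a_2}f(x_0)$ for all $f\in C_c^\infty(W_1)$.
\item[(c)] Let $W_1=W_2$. Then $t\,a_1(x,t)\ge t\,a_2(x,t)$ if and only if $\pair{\B_{a_1}f-\B_{a_2}f}f\ge0$ for all $f\in C_c^\infty(W_1)$.
\end{itemize}
\end{thm}

\begin{rmk}
(a) For $a=q(x)t^m$, \eqref{lin-id} and \eqref{born} give $m!\,\B_af=(D^m\Lambda_q)_0(f,\dots,f)$. Hence \eqref{lin} is a special case of part (b) for even $m$, and of part (c) for odd $m$.

(b) The condition at $t=0$ in part (b) cannot be dropped. If $a_1,a_2$ do not depend on $t$, the data at $x_0$ compare only one weighted mean of them.

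(c) The converse relation is false for $s=1$. If $0\le\chi\in C_c^\infty(\Omega)$ is nonzero and $m$ is odd, then $q=\Delta\chi$ changes sign, but $\int qv^{m+1}=\int\chi\Delta(v^{m+1})\ge0$ for every harmonic $v$.
\end{rmk}

The second result removes the limit. For $L\ge0$ and $0<R\le\infty$ let
\[
\M_L^R=\{a\in\A:\ a(\cdot,0)=0,\ \ t\mapsto a(x,t)+Lt\text{ is nondecreasing on }(-R,R)\},
\]
and put $\M_L=\M_L^\infty$. Suppose that $a$ vanishes at $t=0$ and is locally Lipschitz in $t$, uniformly in $x$. Then for each finite $R$ it lies in some $\M_L^R$, whatever its sign and growth.

\begin{thm}[Monotonicity of the nonlinear map]\label{T2}
For every $L\ge0$ there is a feedback $K$, symmetric if $W_1=W_2$, of rank at most $C(n,s,\Omega)(1+L)^{n/2s}$, such that the following holds for all $0<R\le\infty$.

If $a\in\M_L^R$ and $f\in C_c^\infty(W_1)$, there is at most one $g=:\Lambda_a^Kf$ with $(f+Kg,g)\in\Cd_a^R$, and there is one if $\norm{v_f}_{L^\infty(\Omega)}\le R/2$. For $a_1,a_2\in\M_L^R$ and $x_0\in W_2$, the following are equivalent:
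\begin{itemize}
\item[(i)] $a_1\ge a_2$ on $\Omega\times(-R,R)$;
\item[(ii)] $\Lambda_{a_1}^Kf\ge\Lambda_{a_2}^Kf$ in $W_2$ for every $f$ for which both sides are defined;
\item[(iii)] $\Lambda_{a_1}^Kf(x_0)\ge\Lambda_{a_2}^Kf(x_0)$ for every such $f$.
\end{itemize}
\end{thm}

One would like to have this for the DN map itself. The next theorem says for which $L$ this is possible. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $(-\Delta)^s$ in $\Omega$.

\begin{thm}[Monotonicity without feedback]\label{T3}
Let $x_0\in\Omega_e$.
\begin{itemize}
\item[(a)] If $L<\lambda_1$, then \eqref{main} has exactly one solution for each $a\in\M_L$ and $f\in C_c^\infty(\Omega_e)$. For $a_1,a_2\in\M_L$,
\begin{align*}
a_1\ge a_2&\iff\Lambda_{a_1}f\ge\Lambda_{a_2}f\text{ in }\Omega_e\text{ for all }f\in C_c^\infty(\Omega_e)\\
&\iff\Lambda_{a_1}f(x_0)\ge\Lambda_{a_2}f(x_0)\text{ for all }f\in C_c^\infty(W_1).
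\end{align*}
\item[(b)] If $L>\lambda_1$, there are $a_1\ge a_2$ in $\M_L$ for which \eqref{main} is always uniquely solvable, and yet $\Lambda_{a_1}f(x_0)<\Lambda_{a_2}f(x_0)$ for some $f\in C_c^\infty(W_1)$.
\end{itemize}
\end{thm}

At $L=\lambda_1$ the DN map is not defined for $a=-\lambda_1t$. Our last result determines how much feedback is needed from that point on. It uses the average along rays introduced in \cite{CFPPT21}. Put
\[
N(L)=\#\{j:\lambda_j\le L\},\qquad F_a(x,t)=\int_0^ta(x,\tau)\,d\tau .
\]

\begin{thm}[The optimal rank]\label{T4}
Let $W_1=W_2=W$ and $L\ge0$.
\begin{itemize}
\item[(a)] There is a symmetric feedback $K$ of rank $N(L)$ such that, for all $a\in\M_L$ and $f\in C_c^\infty(W)$, exactly one $g=:\Lambda_a^Kf$ satisfies $(f+Kg,g)\in\Cd_a$. For $a_1,a_2\in\M_L$,
\[
F_{a_1}\ge F_{a_2}\iff\int_0^1\pair{\Lambda_{a_1}^K(\theta f)-\Lambda_{a_2}^K(\theta f)}f\,d\theta\ge0\ \text{ for all }f\in C_c^\infty(W).
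\]
\item[(b)] If $K$ is symmetric and has rank less than $N(L)$, then $\Lambda_a^K$ is not single valued for some $a=-ct$ with $0<c\le L$.
\end{itemize}
\end{thm}

\begin{rmk}\label{rmk-sharp}
(a) For bounded potentials $q_i\ge-L$, resonant or not, Theorem \ref{T4} says that $q_1\ge q_2$ is equivalent to the Loewner order of the maps $\Lambda^K$. In contrast to \cite{HL20}, no eigenvalues are excepted.

(b) We have $N(L)\ge cL^{n/2s}$ for large $L$ (see Section \ref{sec5}). Among symmetric feedbacks, the rank in Theorem \ref{T2} is therefore optimal up to a constant factor, and no single feedback works for all $L$. We do not determine the best constant, and we prove no such lower bound for nonsymmetric feedbacks.

(c) For $a=q(x)t^m$ and small data, no feedback is needed and the derivative in \eqref{lin} can be removed; see Corollary \ref{power}.
\end{rmk}

The main step is Proposition \ref{feedback}. By the strong uniqueness property of \cite{GSU20}, a feedback acting far from $\Omega$ can cancel a finite rank part of the kernel $\kappa$ inside $\Omega$. The remaining operator has a nonnegative jump kernel and an arbitrarily large killing rate, so it obeys a maximum principle. This has classical relatives: finite dimensional stabilization \cite{Tri75}, the subtraction of a finite rank term from a Born series \cite{Wei63}, and the decomposition of jump processes \cite{Mey75}. Fixed point arguments for approximate control of semilinear equations appear in \cite{FPZ95}.

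Section \ref{sec2} reduces \eqref{main} to an integral equation. Section \ref{sec3} constructs the feedback and the localized potentials. Section \ref{sec4} proves Theorems \ref{T1}, \ref{T2} and \ref{T3}, together with global uniqueness and an inclusion test. Section \ref{sec5} proves Theorem \ref{T4}. The appendices contain the $L^p$-estimate and the maximum principle.

\section{Preliminaries}\label{sec2}

\subsection{Function spaces}
We write $\norm\cdot_p$ for the norm of $L^p(\Omega)$ and $\pair\cdot\cdot$ for the $L^2$ pairing. A sequence converges \emph{boundedly} if it is bounded in $L^\infty(\Omega)$ and converges a.e. We abbreviate $a(u)=a(\cdot,u(\cdot))$. The truncation of $a$ is
\[
a^R(x,t)=a\big(x,\max\{-R,\min\{t,R\}\}\big),\qquad a^\infty=a.
\]
If $a\in\M_L^R$, then $a^R\in\M_L$.

The space $\Hs$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Its elements vanish a.e.\ outside $\Omega$, and it is invariant under $w\mapsto(w-\alpha)_+$ for $\alpha\ge0$. The form
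\[
\E(w,z)=\frac12\iint_{\R^{2n}}\kappa(x-y)\big(w(x)-w(y)\big)\big(z(x)-z(y)\big)\,dx\,dy
\]
defines an equivalent norm on it. It embeds compactly in $L^2(\Omega)$, and continuously in $L^{2^*}(\Omega)$ for some $2^*\in(2,\infty)$; see \cite{DNPV12}. Let $A$ be the self-adjoint operator in $L^2(\Omega)$ associated with $\E$, let $\phi_j$ be orthonormal eigenfunctions for the $\lambda_j$, and put $G=A^{-1}$. The operator $G$ preserves positivity (Proposition \ref{MP}) and is bounded on $L^\infty(\Omega)$ (Proposition \ref{Lp}).

\begin{prop}[Strong uniqueness, {\cite[Theorem 1.2]{GSU20}}]\label{ucp}
Let $w\in H^t(\R^n)$ for some $t\in\R$. If $w$ and $(-\Delta)^sw$ both vanish in a nonempty open set, then $w=0$.
\end{prop}

\subsection{The exterior Dirichlet problem}
For $f\in C_c^\infty(\Omega_e)$ and $y\in\Omega_e$ set
\[
Tf=(\kappa*f)|_{\overline\Omega},\qquad Pf=GTf,\qquad p_y=G\big(\kappa(\cdot-y)\big).
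\]
Since $(-\Delta)^sf=-Tf$ in $\Omega$, we have $Pf=v_f|_\Omega$. The transpose of $P$ is
\begin{equation}\label{Pstar}
P^*\rho(y)=\pair\rho{p_y}=\int_\Omega\kappa(x-y)\,G\rho(x)\,dx,\qquad y\in\Omega_e .
\end{equation}
Moreover, $p_y>0$ a.e.\ in $\Omega$. Indeed, as in \cite{HL26}, any $\varphi\in C_c^\infty(\Omega)$ satisfies $|A\varphi|\le C\kappa(\cdot-y)$, and hence $|\varphi|\le Cp_y$.

For a feedback $K$ define
\[
G_K=G-PKP^*=G-\sum_{i,j}\beta_{ij}\pair\cdot{Ph_j}Pf_i .
\]
By Proposition \ref{Lp}, $G_K$ is compact on $L^2(\Omega)$ and bounded from $L^r(\Omega)$ to $L^\infty(\Omega)$ for some $r\in(2,\infty)$. In particular, it turns bounded convergence into uniform convergence. We study the equation
\begin{equation}\label{IE}
u=v-G_Ka(u),\qquad u,v\in L^\infty(\Omega).
\end{equation}

\begin{lem}\label{reduce}
Let $f\in C_c^\infty(W_1)$. Then $(f+Kg,g)\in\Cd_a^R$ if and only if $g=P^*a(u)|_{W_2}$ for a solution $u$ of \eqref{IE} with $v=Pf$ and $\norm u_\infty\le R$. In this case $u$ is the restriction to $\Omega$ of the solution of \eqref{main} that produces the pair.
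\end{lem}

\begin{proof}
A function $u\in L^\infty(\Omega)$ is the restriction of a solution with exterior value $\tilde f$ exactly when $u=P\tilde f-Ga(u)$. That solution differs from $v_{\tilde f}$ by $-Ga(u)\in\Hs$. By \eqref{Pstar}, the fractional Laplacian of this difference in $\Omega_e$ is $P^*a(u)$. Now insert $\tilde f=f+KP^*a(u)$.
\end{proof}

We call \eqref{IE} \emph{well posed} if it has exactly one solution $U_a(v)$ for each $v\in L^\infty(\Omega)$, and $U_a$ maps bounded subsets of $L^\infty(\Omega)$ to bounded subsets.

\begin{lem}\label{compact}
Let $a\in\A$ and let $K$ be a feedback.
\begin{itemize}
\item[(a)] If $a$ is bounded, then \eqref{IE} has a solution for every $v$.
\item[(b)] If \eqref{IE} is well posed and $v_j\to v$ boundedly, then $U_a(v_j)-v_j\to U_a(v)-v$ uniformly and $a(U_a(v_j))\to a(U_a(v))$ boundedly.
\end{itemize}
\end{lem}

\begin{proof}
(a) The map $z\mapsto-G_Ka(v+z)$ is continuous on $L^2(\Omega)$. Its range is precompact there and bounded in $L^\infty(\Omega)$. Schauder's theorem gives a fixed point.

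(b) The functions $z_j=U_a(v_j)-v_j=-G_Ka(U_a(v_j))$ are bounded in $L^\infty$ and precompact in $L^2$. So every subsequence has a further subsequence converging boundedly to some $z$. Along it, $a(v_j+z_j)\to a(v+z)$ boundedly, and therefore $z_j\to-G_Ka(v+z)$ uniformly. Thus $v+z=U_a(v)$. The limit does not depend on the subsequence, and both claims follow.
\end{proof}

\begin{prop}[Well-posedness]\label{wp}
Let $K$ be symmetric or zero. Suppose that, as quadratic forms on $L^2(\Omega)$,
\begin{equation}\label{coer}
\gamma G\le G_K\le\lambda^{-1}\quad\text{for some }\gamma>0\text{ and }\lambda>L.
\end{equation}
Then \eqref{IE} is well posed for every $a\in\M_L$.
\end{prop}

\begin{proof}
The spectral theorem gives
\begin{equation}\label{coer2}
\lambda\norm{G_K\eta}_2^2\le\pair{G_K\eta}\eta,\qquad\eta\in L^2(\Omega).
\end{equation}
If $u,u'$ are two solutions and $\eta=a(u)-a(u')$, then $u-u'=-G_K\eta$. Hence
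\[
\lambda\norm{u-u'}_2^2\le-\pair\eta{u-u'}\le L\norm{u-u'}_2^2,
\]
and $u=u'$.

Next let $u$ be a solution, $\rho=a(u)$ and $z=u-v=-G_K\rho$. In what follows, $C$ depends on $a$ and $v$ only through $L$ and a bound for $\norm{a(v)}_\infty$. Since $-\rho z\le|a(v)||z|+Lz^2$, \eqref{coer2} yields
\[
\lambda\norm z_2^2\le\pair{G_K\rho}\rho\le C\norm z_2+L\norm z_2^2 .
\]
So $\norm z_2$ and $\pair{G_K\rho}\rho$ are at most $C$, and then \eqref{coer} gives $\norm{G\rho}_2\le C$. The numbers $\pair\rho{Ph_j}=\pair{G\rho}{Th_j}$ are thus bounded, which shows $\norm{TKP^*\rho}_\infty\le C$. From $Az=TKP^*\rho-\rho$ we obtain
\[
\pm Az\le C+L|z|\quad\text{on }\{\pm z>0\}.
\]
Proposition \ref{MP}, applied to $\pm z-G(C+L|z|)$, gives $|z|\le G(C+L|z|)$. Consequently
\[
\norm z_\infty\le C(1+\norm z_r)\le C\big(1+\norm z_\infty^{1-2/r}\big),
\]
and $\norm z_\infty\le C$.

This bound holds with the same constant for all the truncations $a^R$ with $R\ge\norm v_\infty$. Lemma \ref{compact}(a) gives a solution for $a^R$. If $R$ is large, it also solves the equation for $a$.
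\end{proof}

\section{Monotonicity and localized potentials}\label{sec3}

\subsection{Runge approximation and the feedback}
The following version of the Runge approximation of \cite{GSU20} needs no boundary regularity.

\begin{thm}[Runge approximation]\label{runge}
Let $W\subset\Omega_e$ be nonempty and open.
\begin{itemize}
\item[(a)] $\{Tf:f\in C_c^\infty(W)\}$ is dense in $C(\overline\Omega)$.
\item[(b)] For $v\in L^\infty(\Omega)$ there are $f_j\in C_c^\infty(W)$ such that $Pf_j\to v$ boundedly and $\limsup\norm{Pf_j}_\infty\le\norm v_\infty$. If $v\ge0$, one can arrange $Pf_j\ge0$.
\item[(c)] If $\rho\in L^2(\Omega)$ and $P^*\rho=0$ in $W$, then $\rho=0$. In particular, a pair $(f,g)\in\Cd_a$ determines $a(u)$ and $u=Pf-Ga(u)$, independently of $a$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $\nu$ be a finite signed measure on $\overline\Omega$ that annihilates every $Tf$. Then $\nu\in H^{-n}(\R^n)$, and in $W$ we have $\nu=0$ and $(-\Delta)^s\nu=-\kappa*\nu=0$. Proposition \ref{ucp} gives $\nu=0$.

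(b) Choose $\varphi_j\in C_c^\infty(\Omega)$ with $\norm{\varphi_j}_\infty\le\norm v_\infty$ and $\varphi_j\to v$ a.e., taking $\varphi_j\ge0$ if $v\ge0$. As $A\varphi_j$ extends continuously to $\overline\Omega$, (a) provides $f_j$ with $A\varphi_j\le Tf_j\le A\varphi_j+1/j$. Applying $G$ gives $\varphi_j\le Pf_j\le\varphi_j+j^{-1}G1$.

(c) We have $\pair\rho{Pf}=0$ for all $f\in C_c^\infty(W)$, so (b) applies.
\end{proof}

We use the same letter for a bounded kernel $k$ on $\Omega\times\Omega$ and for its integral operator. For $\mu>0$ consider the conditions
\begin{gather}
0\le k(x,y)\le\kappa(x-y),\qquad \E(z,z)+\pair{kz}z\ge\mu\norm z_2^2\quad(z\in\Hs),\label{k1}\\
\int_\Omega k(x,y)\,dy+\int_{\R^n\setminus\Omega}\kappa(x-y)\,dy\ge\mu\quad(x\in\Omega).\label{k2}
\end{gather}
Note that \eqref{k1} holds for $k=0$ and $\mu=\lambda_1$.

\begin{prop}[Construction of the feedback]\label{feedback}
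For every $\mu>0$ there are a kernel $k$ satisfying \eqref{k1} and \eqref{k2}, and a feedback $K$ of rank at most $C(n,s,\Omega)(1+\mu)^{n/2s}$, such that
\[
G_K=(A+k)^{-1},\qquad\norm{G_K\psi}_\infty\le\mu^{-1}\norm\psi_\infty\quad(\psi\in L^\infty(\Omega)).
\]
If $W_1=W_2$, then $K$ is symmetric.
\end{prop}

\begin{proof}
\emph{Step 1. A finite rank part of $\kappa$.}
Let $(\eta_i)$ be the tensor product tent functions of the grid $\ell\mathbb Z^n$. They are continuous and nonnegative, their sum is $1$, each has integral $\ell^n$, and each is supported in a cube of side $2\ell$. Define
\[
k_0(x,y)=\beta\sum_i\eta_i(x)\eta_i(y),\qquad\beta=\tfrac12c_{n,s}(2\sqrt n\,\ell)^{-n-2s}.
\]
Then $k_0\le\beta$, and $k_0(x,y)=0$ if $|x-y|\ge2\sqrt n\,\ell$. Hence $0\le k_0(x,y)\le\frac12\kappa(x-y)$ on $\R^{2n}$. Also $\int_{\R^n}k_0(x,y)\,dy=\beta\ell^n$, which is a constant multiple of $\ell^{-2s}$. We fix $\ell$ by $\beta\ell^n=2\mu$. Then $k_0$ satisfies \eqref{k2}, and for $z\in\Hs$,
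\begin{equation}\label{k0}
\E(z,z)\ge\frac12\iint_{\R^{2n}}k_0(x,y)\big(z(x)-z(y)\big)^2dx\,dy=2\mu\norm z_2^2-\pair{k_0z}z .
\end{equation}
Only $d\le C(1+\mu)^{n/2s}$ of the $\eta_i$ fail to vanish identically on $\overline\Omega$. We label them $1,\dots,d$.

\emph{Step 2. Approximation from the exterior.}
Given $\delta>0$, Theorem \ref{runge}(a) provides $f_i\in C_c^\infty(W_1)$ and $h_i\in C_c^\infty(W_2)$ such that $Tf_i$ and $Th_i$ lie between $\eta_i$ and $\eta_i+\delta$ on $\overline\Omega$. If $W_1=W_2$, take $h_i=f_i$. Put
\[
k(x,y)=\beta\sum_{i=1}^dTf_i(x)\,Th_i(y).
\]
For small $\delta$ we have, on $\Omega\times\Omega$,
\[
0\le k-k_0\le\min\big\{\mu/|\Omega|,\ \tfrac12c_{n,s}(\operatorname{diam}\Omega)^{-n-2s}\big\}.
\]
Together with Step 1, this gives \eqref{k1} and \eqref{k2}. By the Lax--Milgram theorem, $G'=(A+k)^{-1}$ exists. Proposition \ref{MP}, with $L=0$ and $\alpha=\norm\psi_\infty/\mu$, shows that $\norm{G'\psi}_\infty\le\mu^{-1}\norm\psi_\infty$.

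\emph{Step 3. The feedback.}
The resolvent identities $G-G'=GkG'=G'kG$ give
\[
G-G'=G(k-kG'k)G=\sum_{i,j=1}^d\beta_{ij}\pair\cdot{Ph_j}Pf_i,\qquad
\beta_{ij}=\beta\delta_{ij}-\beta^2\pair{G'Tf_j}{Th_i}.
\]
For the feedback with these coefficients, $G_K=G'$. If $h_i=f_i$, then $G'$ and $(\beta_{ij})$ are symmetric.
\end{proof}

\subsection{Monotonicity relations}

\begin{thm}[Monotonicity relations]\label{mono}
Let $G_K=(A+k)^{-1}$, where $k$ satisfies \eqref{k1} with $\mu>L$. Let $a_1,a_2\in\M_L$, and let $u_1,u_2$ solve \eqref{IE} for $a_1,a_2$ with the same $v$. Put
\[
b=a_1(u_2)-a_2(u_2),\qquad\sigma=a_1(u_1)-a_2(u_2).
\]
If $b\ge0$, then $u_1\le u_2$ and $P^*\sigma\ge0$ in $\Omega_e$. If also $b\not\equiv0$, then $P^*\sigma>0$ everywhere in $\Omega_e$. The same statements hold with all inequalities reversed.
\end{thm}

\begin{proof}
Let $b\ge0$ and $w=u_1-u_2=-G_K\sigma$. Then
\[
(A+k)w=-\big(a_1(u_1)-a_1(u_2)\big)-b\le Lw\quad\text{on }\{w>0\}.
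\]
Proposition \ref{MP} with $\alpha=0$ gives $w\le0$. Since $\sigma=(A+k)(-w)$, $k\ge0$ and $p_y\ge0$, we get
\[
P^*\sigma(y)=\pair{-w}{Ap_y}+\pair{k(-w)}{p_y}\ge\int_\Omega\kappa(x-y)|w(x)|\,dx .
\]
The right-hand side is positive unless $w=0$, and $w=0$ forces $b=\sigma=0$. If $b\le0$, then $(A+k)(-w)\le L(-w)$ on $\{w<0\}$, and we argue in the same way with $-w$.
\end{proof}

\begin{cor}\label{wp2}
Let $K$ be given by Proposition \ref{feedback} with $\mu=2L+1$, and let $a\in\M_L$. Then \eqref{IE} is well posed, and $\norm{U_a(v)}_\infty\le2\norm v_\infty$.
\end{cor}

\begin{proof}
Uniqueness is Theorem \ref{mono} with $a_1=a_2$. Let $u$ be a solution, $z=u-v$ and $\alpha=\norm v_\infty$. On $\{z>\alpha\}$ we have $u>0$, so
\[
(A+k)z=-a(u)\le Lu\le2L\alpha+L(z-\alpha).
\]
Proposition \ref{MP} gives $z\le\alpha$, and similarly $z\ge-\alpha$. This bound also applies to $a^R$ with $R>2\alpha$. Hence the solution for $a^R$ given by Lemma \ref{compact}(a) is a solution for $a$.
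\end{proof}

\subsection{Localized potentials for the semilinear equation}
Let $K_j$ be the feedback of Proposition \ref{feedback} with $\mu=j$.

\begin{prop}\label{nlrunge}
Let $a\in\A$, $f\in C_c^\infty(W_1)$ and $\norm{Pf}_\infty<R<\infty$. For large $j$, the equation $u_j=Pf-G_{K_j}a(u_j)$ has a solution with $\norm{u_j}_\infty\le R$. Every such solution satisfies
\[
\norm{u_j-Pf}_\infty\le j^{-1}\sup|a^R| .
\]
\end{prop}

\begin{proof}
By Lemma \ref{compact}(a), the equation with $a^R$ in place of $a$ has a solution. By Proposition \ref{feedback}, all its solutions satisfy the stated estimate, so they are bounded by $R$ for large $j$. Finally, $a(u)=a^R(u)$ whenever $\norm u_\infty\le R$.
\end{proof}

In \cite{Lin20}, localized potentials are built only for the linear equation, since only small solutions are available there. They exist for every semilinear equation.

\begin{cor}[Localized potentials]
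Let $a\in\A$. Every $v\in L^\infty(\Omega)$ is a bounded limit of solutions of \eqref{main} with exterior values in $C_c^\infty(W_1)$. In particular, if $M\subset\Omega$ has positive measure and $1\le p<\infty$, there are such solutions with
\[
\int_M|u_j|^p\,dx\to\infty,\qquad\int_{\Omega\setminus M}|u_j|^p\,dx\to0 .
\]
\end{cor}

\begin{proof}
Combine Theorem \ref{runge}(b), Proposition \ref{nlrunge} and Lemma \ref{reduce}. For the last claim, choose $u_j$ with $\norm{u_j-j\chi_M}_p\le1/j$.
\end{proof}

\section{Converse monotonicity, uniqueness, and inclusion detection}\label{sec4}

\subsection{Converse monotonicity}
Suppose that $a_1\ge a_2$ fails on $\Omega\times(-R,R)$. By continuity in $t$, it fails on a set of positive measure for some rational $t$. So there are $t_0\in(-R,R)$ and $M\subset\Omega$ with
\begin{equation}\label{fail}
|M|>0,\qquad a_1(x,t_0)<a_2(x,t_0)\quad\text{for }x\in M.
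\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{reduce} and Proposition \ref{nlrunge}, $g_j$ exists for large $j$, and any choice has the form $g_j=P^*a(u_j)$ with $u_j\to Pf$ uniformly. Then $a(u_j)\to a(Pf)$ boundedly. By \eqref{Pstar}, $g_j$ converges locally uniformly to $\B_af:=P^*a(Pf)$, which satisfies \eqref{born}.

Put $e=a_1-a_2$. The quantities tested in (a), (b) and (c) are, respectively,
\[
\pair{e(Pf)}{Ph},\qquad\pair{e(Pf)}{p_{x_0}},\qquad\pair{e(Pf)}{Pf}.
\]
This proves the three ``only if'' statements.

If $a_1\ge a_2$ fails, take $t_0,M$ as in \eqref{fail}. By Theorem \ref{runge}(b), choose $f_j\in C_c^\infty(W_1)$ and $h_j\in C_c^\infty(W_2)$ with $Pf_j\to t_0\chi_M$ and $0\le Ph_j\to\chi_M$ boundedly. The first quantity tends to $\int_Me(x,t_0)\,dx<0$. If $e(\cdot,0)=0$, the second tends to $\int_Me(x,t_0)p_{x_0}\,dx<0$. This proves (a) and (b).

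For (c), suppose that $t\,e(x,t)\ge0$ fails. Choose $t_0$ and $M$ with $|M|>0$ and $t_0e(\cdot,t_0)<0$ on $M$, and let $Pf_j\to t_0\chi_M$ boundedly. The third quantity tends to $\int_Mt_0e(x,t_0)\,dx<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $K$ as in Corollary \ref{wp2}. Replacing $a$ by $a^R$ does not change $\Cd_a^R$, so we may assume that all nonlinearities lie in $\M_L$. By Lemma \ref{reduce}, $\Lambda_a^Kf$ is defined exactly when $\norm{U_a(Pf)}_\infty\le R$, and then it equals $P^*a(U_a(Pf))$. The first assertion now follows from Corollary \ref{wp2}. Theorem \ref{mono} shows that (i) implies (ii), and (ii) clearly implies (iii).

Suppose that (i) fails, and take $t_0,M$ as in \eqref{fail}. Set
\[
u_2=t_0\chi_M,\qquad v=u_2+G_Ka_2(u_2),\qquad u_1=U_{a_1}(v).
\]
Then $u_2=U_{a_2}(v)$. Since $a_i(\cdot,0)=0$, the function $b=a_1(u_2)-a_2(u_2)$ is negative on $M$ and zero elsewhere. Theorem \ref{mono} gives
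\begin{equation}\label{strict}
P^*a_1(U_{a_1}(v))(x_0)<P^*a_2(U_{a_2}(v))(x_0).
\end{equation}

If $R<\infty$, we must also control the amplitudes. Let $M$ run through a decreasing sequence of subsets whose positive measures tend to zero. Then $v-u_2\to0$ uniformly, and $v\to0$ boundedly. Since $U_{a_i}(0)=0$, Lemma \ref{compact}(b) gives $U_{a_i}(v)-v\to0$ uniformly. As $|t_0|<R$, we can therefore fix $M$ so that
\begin{equation}\label{amp}
\norm v_\infty+\norm{U_{a_i}(v)-v}_\infty<R,\qquad i=1,2.
\end{equation}

Now choose $f_j\in C_c^\infty(W_1)$ for this $v$ as in Theorem \ref{runge}(b). By Lemma \ref{compact}(b) and \eqref{amp}, both $\Lambda_{a_1}^Kf_j$ and $\Lambda_{a_2}^Kf_j$ are defined for large $j$. Their values at $x_0$ converge to the two sides of \eqref{strict}. Hence (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Proposition \ref{wp} applies with $K=0$, $\gamma=1$ and $\lambda=\lambda_1$. Theorem \ref{mono} applies with $k=0$ and $\mu=\lambda_1$, and $\Lambda_{a_1}f-\Lambda_{a_2}f=P^*\sigma$ in $\Omega_e$ when $v=Pf$. So $a_1\ge a_2$ implies the pointwise order. The converse follows from the preceding proof with $K=0$ and $R=\infty$.

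(b) Choose $\theta\in(\lambda_1,L)$ that is not an eigenvalue. The operator $S=(1-\theta G)^{-1}$ is self-adjoint on $L^2(\Omega)$. It is also bounded on $L^\infty(\Omega)$, by Proposition \ref{Lp} and the identity $S=\sum_{i<j}(\theta G)^i+(\theta G)^jS$.

Put $\zeta=Sp_{x_0}$. Since $\E(|z|,|z|)\le\E(z,z)$, we may take $\phi_1\ge0$. Then
\[
\pair\zeta{\phi_1}=(1-\theta/\lambda_1)^{-1}\pair{p_{x_0}}{\phi_1}<0,
\]
so $M=\{\zeta<0\}$ has positive measure. Define
\[
a_2=-\theta t,\qquad a_1=-\theta t+\delta\chi_M(x)|t|,
\]
where $0<\delta\le L-\theta$ and $\delta\norm{SG}_{L^\infty\to L^\infty}<1$. Both belong to $\M_L$, and $a_1\ge a_2$. For $K=0$, the equations \eqref{IE} read
\[
u_2=Sv,\qquad u_1=Sv-\delta SG(\chi_M|u_1|).
\]
They are well posed by the contraction principle.

The function $\sigma=a_1(u_1)-a_2(u_2)$ satisfies $\sigma=\theta G\sigma+\delta\chi_M|u_1|$. Therefore
\[
P^*\sigma(x_0)=\delta\pair{S(\chi_M|u_1|)}{p_{x_0}}=\delta\int_M|u_1|\,\zeta\,dx .
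\]
For $v=1+Ga_1(1)$ we have $u_1=1$, and this number is negative. By Theorem \ref{runge}(b) and Lemma \ref{compact}(b), it is also negative for some $v=Pf$ with $f\in C_c^\infty(W_1)$.
\end{proof}

\subsection{Uniqueness and inclusion detection}

\begin{cor}[Global uniqueness]
If $a_1,a_2\in\A$ and $\Cd_{a_1}\subset\Cd_{a_2}$, then $a_1=a_2$ on $\Omega\times\R$. If $a_1,a_2\in\M_L$ with $L<\lambda_1$, it suffices that $\Lambda_{a_1}f(x_0)=\Lambda_{a_2}f(x_0)$ for one $x_0\in\Omega_e$ and all $f\in C_c^\infty(W_1)$.
\end{cor}

\begin{proof}
By Theorem \ref{runge}(c), $\Cd_{a_1}^R\subset\Cd_{a_2}^R$ for every $R$. Theorem \ref{T1} gives $\B_{a_1}=\B_{a_2}$, and its part (a) gives both $a_1\ge a_2$ and $a_2\ge a_1$. The second claim follows from Theorem \ref{T3}(a).
\end{proof}

\begin{cor}[Inclusion detection]
Let $a,a_0\in\A$ vanish at $t=0$ and be $(L/3)$-Lipschitz in $t\in(-R,R)$. Let $K$ and $x_0$ be as in Theorem \ref{T2}. For a measurable set $D\subset\Omega$ put $a_\pm=a_0\pm\frac23L\chi_D(x)|t|$. Then $a=a_0$ on $(\Omega\setminus D)\times(-R,R)$ if and only if each of the inequalities
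\[
\Lambda_{a_-}^Kf(x_0)\le\Lambda_a^Kf(x_0),\qquad\Lambda_a^Kf(x_0)\le\Lambda_{a_+}^Kf(x_0)
\]
holds for all $f$ for which its two sides are defined.
\end{cor}

\begin{proof}
We have $a,a_\pm\in\M_L^R$ and $|a-a_0|\le\frac23L|t|$ for $|t|<R$. So the first condition is equivalent to $a_-\le a\le a_+$ on $\Omega\times(-R,R)$. Apply Theorem \ref{T2} twice.
\end{proof}

\section{Monotonicity with a feedback of least rank}\label{sec5}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $N=N(L)$, so that $\lambda_{N+1}>L$.

\emph{Step 1. The feedback.}
For $i\le N$ put $\beta_i=\lambda_i^{-1}-\lambda_{N+1}^{-1}$. The operator
\[
\widetilde G=G-\sum_{i\le N}\beta_i\pair\cdot{\phi_i}\phi_i
\]
satisfies $(\lambda_1/\lambda_{N+1})G\le\widetilde G\le\lambda_{N+1}^{-1}$. Given $\delta\in(0,1)$, use Theorem \ref{runge}(a) to choose $f_i\in C_c^\infty(W)$ with $\norm{Tf_i-\lambda_i\phi_i}_2\le\delta$. Let $K=\sum_{i\le N}\beta_i\pair\cdot{f_i}f_i$. For $\rho\in L^2(\Omega)$,
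\[
|\pair\rho{Pf_i-\phi_i}|\le\delta\norm{G\rho}_2,\qquad|\pair\rho{\phi_i}|\le\lambda_i\norm{G\rho}_2,\qquad\lambda_1\norm{G\rho}_2^2\le\pair{G\rho}\rho .
\]
Hence $|\pair{(G_K-\widetilde G)\rho}\rho|\le C\delta\pair{G\rho}\rho$, with $C$ independent of $\delta$. So \eqref{coer} holds for small $\delta$. By Proposition \ref{wp} and Lemma \ref{reduce}, the map $\Lambda_a^Kf=P^*a(U_a(Pf))$ is well defined for all $a\in\M_L$. The rank of $K$ is at most $N$, and Step 4 shows that it equals $N$.

\emph{Step 2. The energy.}
For $v,\sigma\in L^\infty(\Omega)$ define
\[
J_{a,v}(\sigma)=\tfrac12\pair{G_K\sigma}\sigma+\int_\Omega F_a(x,v-G_K\sigma)\,dx .
\]
Let $u=U_a(v)$ and $\rho=a(u)$. Since $F_a(x,t+\tau)\ge F_a(x,t)+a(x,t)\tau-\frac L2\tau^2$, \eqref{coer2} gives
\[
J_{a,v}(\rho+\eta)-J_{a,v}(\rho)\ge\tfrac12\pair{G_K\eta}\eta-\tfrac L2\norm{G_K\eta}_2^2\ge0 .
\]
Thus $E_a(v):=\min J_{a,v}=J_{a,v}(\rho)$. We have $E_a(0)=0$, and Lemma \ref{compact}(b) shows that $E_a$ is continuous under bounded convergence.

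Put $u_\theta=U_a(\theta v)$. Testing the functionals for $\theta v$ and $(\theta+\tau)v$ with each other's minimizers gives
\begin{multline*}
\int_\Omega\big[F_a(x,u_{\theta+\tau})-F_a(x,u_{\theta+\tau}-\tau v)\big]dx\le E_a((\theta+\tau)v)-E_a(\theta v)\\
\le\int_\Omega\big[F_a(x,u_\theta+\tau v)-F_a(x,u_\theta)\big]dx .
\end{multline*}
As $\tau\to0$, $u_{\theta+\tau}\to u_\theta$ uniformly. By dominated convergence, $\theta\mapsto E_a(\theta v)$ has the continuous derivative $\pair{a(u_\theta)}v$. Taking $v=Pf$, we obtain
\begin{equation}\label{avg}
E_a(Pf)=\int_0^1\pair{\Lambda_a^K(\theta f)}f\,d\theta .
\end{equation}

\emph{Step 3. The equivalence.}
If $F_{a_1}\ge F_{a_2}$, then $J_{a_1,v}\ge J_{a_2,v}$, and so $E_{a_1}\ge E_{a_2}$. Otherwise there are $t_0$ and a set $M$ of positive measure on which $F_{a_1}(\cdot,t_0)<F_{a_2}(\cdot,t_0)$. Put $u=t_0\chi_M$, $\rho=a_2(u)$ and $v=u+G_K\rho$. Then $u=U_{a_2}(v)$ and
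\[
E_{a_1}(v)\le J_{a_1,v}(\rho)=E_{a_2}(v)+\int_M(F_{a_1}-F_{a_2})(x,t_0)\,dx<E_{a_2}(v).
\]
By Theorem \ref{runge}(b) and continuity, $E_{a_1}(Pf)<E_{a_2}(Pf)$ for some $f\in C_c^\infty(W)$. In view of \eqref{avg}, this proves the equivalence in (a).

\emph{Step 4. The lower bound.}
Let $K$ be any symmetric feedback of rank $d<N$. Then $G_K\psi=G\psi$ for some nonzero $\psi\in\operatorname{span}\{\phi_1,\dots,\phi_{d+1}\}$. The compact self-adjoint operator $G_K$ therefore has an eigenvalue $1/c\ge1/\lambda_{d+1}\ge1/L$. A corresponding eigenfunction $u$ is bounded, by Proposition \ref{Lp}. For $a=-ct$, both $u$ and $0$ solve \eqref{IE} with $v=0$. By Theorem \ref{runge}(c), $g=P^*a(u)$ does not vanish identically in $W$. So $(Kg,g)$ and $(0,0)$ are distinct elements of $\Cd_a$, both corresponding to $f=0$. This proves (b).
\end{proof}

Since $u$ in Step 4 may be rescaled, the same obstruction occurs in every $\Cd_a^R$. To justify Remark \ref{rmk-sharp}(b), note that H\"older's inequality on the Fourier side gives $\E(z,z)\le\norm{\nabla z}_2^{2s}\norm z_2^{2-2s}$ for $z\in H^1_0(\Omega)$. Apply the min-max principle with the Dirichlet eigenfunctions of $-\Delta$ on a cube in $\Omega$. This yields $\lambda_j\le Cj^{2s/n}$, and so $N(L)\ge cL^{n/2s}$ for large $L$.

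Finally, we return to power type nonlinearities.

\begin{cor}\label{power}
Let $m\ge2$ be an integer, $q_1,q_2\in L^\infty(\Omega)$, $W_1=W_2=W$ and $x_0\in W$. For all small $R>0$ the following holds. If $f\in C_c^\infty(W)$ and $\norm{v_f}_{L^\infty(\Omega)}\le R/2$, then \eqref{main} with $a_i=q_it^m$ has exactly one solution with $\norm u_\infty\le R$. Let $\Lambda_{q_i}f=(-\Delta)^su|_{\Omega_e}$. Then $q_1\ge q_2$ if and only if, for all such $f$,
\[
\begin{cases}
\Lambda_{q_1}f(x_0)\ge\Lambda_{q_2}f(x_0)&\text{when $m$ is even},\\[2pt]
\int_0^1\pair{\Lambda_{q_1}(\theta f)-\Lambda_{q_2}(\theta f)}f\,d\theta\ge0&\text{when $m$ is odd}.
\end{cases}
\]
\end{cor}

\begin{proof}
For small $R$, the $a_i^R$ are $L$-Lipschitz in $t$, where $L<\lambda_1$ and $L\norm G_{L^\infty\to L^\infty}\le1/2$. With $K=0$ we then have $\norm{U_{a_i^R}(v)}_\infty\le2\norm v_\infty$, which gives the first assertion. If $q_1\ge q_2$, apply Theorem \ref{T3} (for even $m$) or Theorem \ref{T4} with $N(L)=0$ (for odd $m$) to $a_1^R$ and $a_2^R$.

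Conversely, $U_{a_i^R}(\epsilon Pf)=\epsilon Pf+O(\epsilon^m)$ in $L^\infty(\Omega)$ for every $f\in C_c^\infty(W)$. Hence, as $\epsilon\downarrow0$,
\[
\epsilon^{-m}\big(\Lambda_{q_1}(\epsilon f)-\Lambda_{q_2}(\epsilon f)\big)\to\B_{a_1}f-\B_{a_2}f
\]
locally uniformly in $W$. Now Theorem \ref{T1}(b) or (c) gives $q_1\ge q_2$.
\end{proof}

\appendix

\section{The \texorpdfstring{$L^p$}{Lp}-estimate}

This estimate is standard. We include the proof because $\Omega$ is an arbitrary bounded open set.

\begin{prop}\label{Lp}
There is $r\in(2,\infty)$ such that, for every feedback $K$ (including $K=0$), $G_K$ is compact on $L^2(\Omega)$ and bounded from $L^r(\Omega)$ to $L^\infty(\Omega)$. Some power of $G_K$ is bounded from $L^2(\Omega)$ to $L^\infty(\Omega)$.
\end{prop}

\begin{proof}
The embeddings of $\Hs$ show that $G$ is compact on $L^2$ and bounded from $L^2$ to $L^{2^*}$. Choose $r>2$ so large that $\vartheta:=2^*(1-1/2^*-1/r)>1$. Let $\psi\in L^r$ and $w=G\psi$. For $\alpha\ge0$ put $z=(w-\alpha)_+$ and $\omega(\alpha)=|\{w>\alpha\}|$. Then
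\[
\norm z_{2^*}^2\le C\E(z,z)\le C\E(w,z)\le C\norm\psi_r\norm z_{2^*}\,\omega(\alpha)^{1-1/2^*-1/r}.
\]
Therefore
\[
\omega(\alpha')\le(C\norm\psi_r)^{2^*}(\alpha'-\alpha)^{-2^*}\omega(\alpha)^\vartheta\quad\text{for }\alpha'>\alpha .
\]
Since $\vartheta>1$, Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS80} gives $w\le C\norm\psi_r$. The same bound holds for $-w$.

In particular, every $Pf$ is bounded, so $PKP^*$ is a finite rank operator from $L^2$ to $L^\infty$. Thus $G_K$ has the mapping properties just proved for $G$. By interpolation, for $2\le p\le r$ it maps $L^p$ to $L^{\tilde p}$, where $1/p-1/\tilde p\ge\min\{1/2-1/2^*,1/r\}$. Finitely many applications lead from $L^2$ to $L^\infty$.
\end{proof}

\section{The maximum principle}

\begin{prop}\label{MP}
Let $k$ be a bounded kernel satisfying \eqref{k1}, and let $L<\mu$ and $\alpha\ge0$. If $\alpha>0$, assume also \eqref{k2}. Suppose that $w$ belongs to the domain of $A$ and
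\[
(A+k)w\le\mu\alpha+L(w-\alpha)\quad\text{a.e.\ on }\{w>\alpha\}.
\]
Then $w\le\alpha$. In particular, if $Aw\le0$ on $\{w>0\}$, then $w\le0$.
\end{prop}

\begin{proof}
On $\R^n$ write $w=\alpha+z-z'$, where $z=(w-\alpha)_+\in\Hs$ and $z'=(\alpha-w)_+$. Then $zz'=0$, and $z'=\alpha$ a.e.\ outside $\Omega$. Expanding the forms gives
\begin{align*}
\pair{(A+k)w}z={}&\E(z,z)+\pair{kz}z+\iint_{\Omega\times\Omega}\big(\kappa(x-y)-k(x,y)\big)z(x)z'(y)\,dx\,dy\\
&+\alpha\int_\Omega z(x)\Big(\int_\Omega k(x,y)\,dy+\int_{\R^n\setminus\Omega}\kappa(x-y)\,dy\Big)dx .
\end{align*}
The terms containing $\kappa$ are finite because $z(x)z'(y)\le(w(x)-w(y))^2$. By \eqref{k1} and \eqref{k2}, the right-hand side is at least $\mu\norm z_2^2+\mu\alpha\norm z_1$. By hypothesis, the left-hand side is at most $L\norm z_2^2+\mu\alpha\norm z_1$. Hence $z=0$. The last assertion is the case $k=0$, $\mu=\lambda_1$, $L=\alpha=0$.
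\end{proof}

\end{document}
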